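\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bC}{\mathbf{C}}
\DeclareMathOperator{\tr}{tr}

\title[Linearized uniqueness for transverse isotropy]{A short proof of linearized uniqueness for transversely isotropic perturbations in elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yang and Zhai proved that the static elastic Dirichlet-to-Neumann map, linearized at a homogeneous isotropic medium, determines a bounded transversely isotropic perturbation of the elastic tensor. We give a short proof without asymptotic expansions. Three of the five parameters are the coefficients of one quadratic polynomial, and the other two follow from one substitution each. At a positive frequency the same method also determines a transversely isotropic perturbation of the density. It needs only one frequency, whereas the earlier result used two.
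\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the recovery of the stiffness and the density of an elastic body from displacements and tractions on its surface. The body occupies a bounded domain $\Omega\subset\mathbb{R}^3$ with $C^{1,1}$ boundary. At frequency $\omega\ge0$ its displacement $u$ satisfies
\begin{equation}\label{eq:system}
\operatorname{div}(\bC\nabla u)+\omega^2\rho u=0\quad\text{in }\Omega .
\end{equation}
The elastic tensor has the symmetries $C_{ijkl}=C_{jikl}=C_{klij}$, and the density $\rho$ is a symmetric matrix. Both are bounded and uniformly positive definite, on symmetric matrices and on vectors respectively. When $\omega^2$ is not a Dirichlet eigenvalue, the Dirichlet-to-Neumann map is given by
\[
\langle\Lambda_{\bC,\rho,\omega}f,g\rangle=\int_\Omega \big(C_{ijkl}\,\partial_iu_j\,\partial_kv_l-\omega^2\rho_{ik}u_iv_k\big)\,dx ,
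\]
where $u,v$ solve \eqref{eq:system} with boundary values $f,g\in H^{1/2}(\partial\Omega)$, and repeated indices are summed.

We linearize at a constant isotropic medium
\begin{equation}\label{eq:background}
\begin{gathered}
C^0_{ijkl}=\lambda^0\delta_{ij}\delta_{kl}+\mu^0(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}),\qquad \rho^0_{ik}=\rho^0\delta_{ik},\\
\mu^0>0,\qquad 3\lambda^0+2\mu^0>0,\qquad \rho^0>0 .
\end{gathered}
\end{equation}
The variations of $u$ and $v$ have zero boundary values, so they do not contribute to the derivative of the integral above. The linearized map is therefore
\begin{equation}\label{eq:derivative}
\langle\dot\Lambda_{\omega}(\delta\bC,\delta\rho)f,g\rangle
=\int_\Omega\big(\delta C_{ijkl}\,\partial_iu_j\,\partial_kv_l-\omega^2\delta\rho_{ik}u_iv_k\big)\,dx ,
\end{equation}
where $u$ and $v$ now solve the background equation
\begin{equation}\label{eq:lame}
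\mu^0\Delta u+(\lambda^0+\mu^0)\nabla(\nabla\cdot u)+\omega^2\rho^0u=0 .
\end{equation}

A perturbation is \emph{transversely isotropic} if its values are invariant under all orthogonal maps preserving a fixed line, called the axis. Since the background is isotropic, we may assume that the axis is spanned by $e_3=(0,0,1)$. The coordinate reflections then annihilate every component in which some index value occurs an odd number of times. The rotations by $\pi/2$ and $\pi/4$ about $e_3$ give
\begin{gather*}
\delta C_{2222}=\delta C_{1111},\qquad \delta C_{2233}=\delta C_{1133},\qquad \delta C_{2323}=\delta C_{1313},\\
2\delta C_{1212}=\delta C_{1111}-\delta C_{1122},\qquad \delta\rho_{22}=\delta\rho_{11}.
\end{gather*}
Thus $\delta\bC$ is determined by $\delta C_{1111}$, $\delta C_{1122}$, $\delta C_{1133}$, $\delta C_{1313}$, $\delta C_{3333}$, and $\delta\rho$ by $\delta\rho_{11}$, $\delta\rho_{33}$. No symmetry is imposed on the dependence of these functions on $x$.

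\bigskip
\textbf{The case $\boldsymbol{\omega=0}$.}
The density drops out, and we write $\dot\Lambda_0(\delta\bC)$. For isotropic media, uniqueness in the nonlinear problem was proved for nearly constant shear modulus in \cite{ER,NU}, and for general smooth Lam\'e parameters in the recent preprints \cite{DD1,OAI}. Piecewise homogeneous anisotropic media are treated in \cite{CHN}. The linearized problem was solved by Ikehata \cite{Ike} for isotropic perturbations. Yang and Zhai extended his uniqueness result as follows.

\begin{thm}[{\cite[Theorem 1]{YZ}}]\label{thm:static}
Assume \eqref{eq:background}, and let $\delta\bC\in L^\infty(\Omega)$ be transversely isotropic about a given axis. If $\dot\Lambda_0(\delta\bC)=0$, then $\delta\bC=0$.
\end{thm}

Our main purpose is to give a simpler proof of this theorem. The argument in \cite{YZ} tests \eqref{eq:derivative} with five families of pairs of solutions, expands two of the resulting identities in a large parameter, and eliminates components from a linear system. The proof below uses three families, and needs no expansion or elimination.

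Some restriction on $\delta\bC$ is necessary. Diao and Durdiev \cite{DD2} recently described the kernel of $\dot\Lambda_0$ on compactly supported, fully anisotropic perturbations: it is nontrivial, and its elements come from a fourth order operator acting on scalar potentials. That description offers another approach to Theorem \ref{thm:static}, but it rests on an analysis of all $21$ components by means of quadratic matrix pencils. We do not use it.

\bigskip
\textbf{The case $\boldsymbol{\omega>0}$.}
Yang and Zhai \cite[Theorem 2]{YZ} determined transversely isotropic $\delta\bC$ and $\delta\rho$ from data at two positive frequencies. By analogy with acoustics, they expected the second frequency to be necessary. For isotropic media, uniqueness at one frequency has since been obtained for the nonlinear problem in \cite{DDDZ}. Fully anisotropic perturbations of the stiffness, together with a scalar density, are determined by linearized scattering data in the time domain \cite{LMOSZ}. Our method removes the second frequency from the theorem of Yang and Zhai.

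\begin{thm}\label{thm:harmonic}
Assume \eqref{eq:background}, and fix $\omega>0$ such that $\omega^2$ is not a Dirichlet eigenvalue of the background medium. Let $\delta\bC,\delta\rho\in L^\infty(\Omega)$ be transversely isotropic about a given axis. If $\dot\Lambda_\omega(\delta\bC,\delta\rho)=0$, then $\delta\bC=0$ and $\delta\rho=0$.
\end{thm}

The ingredients of the proofs are classical. Testing with exponentials $e^{\zeta\cdot x}$ and $e^{\eta\cdot x}$ whose product is $e^{\ii\xi\cdot x}$ is Calder\'on's idea \cite{Cal}. In three dimensions such pairs have a free parameter, which was exploited by Sylvester and Uhlmann \cite{SU}. Using it to separate several unknowns is analogous to using the scattering angle in linearized seismic inversion \cite{BB}. Our static solutions are gradients of harmonic exponentials and solutions of Papkovich--Neuber type. Both kinds occur in \cite{YZ}, following \cite{Ike}. We write $\delta\bC$ in the invariant form familiar from the theory of fibre-reinforced materials \cite{Spe}.

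The simplification comes from one observation. For fixed $\xi$, the product $\zeta\cdot\eta$ is fixed while $t=\zeta_3\eta_3$ takes every complex value, and the invariant parameters multiply different powers of $t$. Section \ref{sec:static} uses this to prove Theorem \ref{thm:static}, and Section \ref{sec:harmonic} to prove Theorem \ref{thm:harmonic}.

\section{Static case: Proof of Theorem \ref{thm:static}}\label{sec:static}

The products $\zeta\cdot\eta=\zeta_j\eta_j$ and $E:F=E_{ij}F_{ij}$ are complex bilinear. For $\varphi\in L^\infty(\Omega)$ we put $\hat\varphi(\xi)=\int_\Omega\varphi\, e^{\ii\xi\cdot x}dx$. If $\hat\varphi=0$ almost everywhere, then $\varphi=0$. It therefore suffices to consider $\xi\in\mathbb{R}^3$ with $(\xi_1,\xi_2)\ne0$, and we do so throughout. We begin with two preparations, stated for all $\omega\geq0$ so that they also serve in Section \ref{sec:harmonic}.

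\bigskip
\noindent\textbf{Choice of parameters.}
There are $a,b,c,d,h\in L^\infty(\Omega)$ such that, for all symmetric matrices $E,F$,
\[
\delta C_{ijkl}E_{ij}F_{kl}=a\,E:F+b\,Ee_3\cdot Fe_3+c\,E_{33}F_{33}+d\,(F_{33}\tr E+E_{33}\tr F)+h\tr E\tr F .
\]
Indeed, the right side defines a transversely isotropic tensor, so only five components have to be matched:
\begin{gather*}
\delta C_{1122}=h,\qquad \delta C_{1111}=h+a,\qquad \delta C_{1133}=h+d,\\
4\delta C_{1313}=2a+b,\qquad \delta C_{3333}=a+b+c+2d+h .
\end{gather*}
These equations define $h,a,d,b,c$ in turn. Similarly $\delta\rho_{ik}u_iv_k=p\,u\cdot v+q\,u_3v_3$, where $p=\delta\rho_{11}$ and $q=\delta\rho_{33}-\delta\rho_{11}$.

Let $\varepsilon(u)=\frac12(\nabla u+\nabla u^T)$. By \eqref{eq:derivative}, the hypothesis of either theorem gives
\begin{equation}\label{eq:identity}
\begin{split}
\int_\Omega\Big[\,&a\,\varepsilon(u):\varepsilon(v)+b\,\varepsilon(u)e_3\cdot\varepsilon(v)e_3+c\,\partial_3u_3\,\partial_3v_3\\
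&+d\,\big((\nabla\cdot u)\,\partial_3v_3+\partial_3u_3\,(\nabla\cdot v)\big)+h\,(\nabla\cdot u)(\nabla\cdot v)\\
&-\omega^2(p\,u\cdot v+q\,u_3v_3)\Big]\,dx=0
\end{split}
\end{equation}
for all smooth solutions $u,v$ of \eqref{eq:lame} on $\mathbb{R}^3$. By bilinearity, they may be complex valued.

\bigskip
\noindent\textbf{Choice of phases.}
For every $\kappa\ge0$ and every $t\in\mathbb{C}$ there are $\zeta,\eta\in\mathbb{C}^3$ with
\begin{equation}\label{eq:phases}
\zeta+\eta=\ii\xi,\qquad \zeta\cdot\zeta=\eta\cdot\eta=-\kappa,\qquad \zeta_3\eta_3=t .
\end{equation}
These conditions are invariant under rotations about $e_3$, so in proving the claim we may assume $\xi_2=0$ and $\xi_1\neq0$. The vectors $\zeta=\frac{\ii}{2}\xi+\theta$ and $\eta=\frac{\ii}{2}\xi-\theta$ satisfy \eqref{eq:phases} if
\[
\theta_3^2=-t-\tfrac14\xi_3^2,\qquad \xi_1\theta_1+\xi_3\theta_3=0,\qquad \theta\cdot\theta=\tfrac14|\xi|^2-\kappa ,
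\]
and these equations can be solved for $\theta_3,\theta_1,\theta_2\in\mathbb{C}$ in turn. Squaring the first equation in \eqref{eq:phases} shows that
\[
m:=\zeta\cdot\eta=\kappa-\tfrac12|\xi|^2
\]
does not depend on $t$.

\bigskip
Now let $\omega=0$ and $\kappa=0$, so that $m\ne0$.

\bigskip
\noindent\textbf{Step 1.}
The fields $u=\zeta e^{\zeta\cdot x}$ and $v=\eta e^{\eta\cdot x}$ are harmonic and divergence free, so they solve \eqref{eq:lame}. Their strains are $(\zeta\otimes\zeta)e^{\zeta\cdot x}$ and $(\eta\otimes\eta)e^{\eta\cdot x}$. Hence \eqref{eq:identity} reads
\[
m^2\,\hat a(\xi)+m\,t\,\hat b(\xi)+t^2\,\hat c(\xi)=0\qquad\text{for all }t\in\mathbb{C}.
\]
All three coefficients of this polynomial in $t$ vanish, so $a=b=c=0$.

\bigskip
\noindent\textbf{Step 2.}
The remaining terms involve the divergence. Set
\[
w_\zeta=\big[(\lambda^0+3\mu^0)e_3-(\lambda^0+\mu^0)x_3\zeta\big]e^{\zeta\cdot x}.
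\]
Since $\zeta\cdot\zeta=0$, we have
\[
\nabla\cdot w_\zeta=2\mu^0\zeta_3\,e^{\zeta\cdot x},\qquad \Delta w_\zeta=-2(\lambda^0+\mu^0)\zeta_3\,\zeta e^{\zeta\cdot x},
\]
so $w_\zeta$ solves \eqref{eq:lame}. Take $t=1$, which makes $\zeta_3$ and $\eta_3$ nonzero. For $u=w_\zeta$ and $v=\eta e^{\eta\cdot x}$, identity \eqref{eq:identity} reads $2\mu^0\zeta_3\eta_3^2\,\hat d(\xi)=0$, so $d=0$. For $u=w_\zeta$ and $v=w_\eta$ it then reads $(2\mu^0)^2\,\hat h(\xi)=0$, so $h=0$. Therefore $\delta\bC=0$. \qed

\section{Time-harmonic case: Proof of Theorem \ref{thm:harmonic}}\label{sec:harmonic}

We again use \eqref{eq:identity} and the phases \eqref{eq:phases}. By \eqref{eq:background}, the numbers
\[
\kappa_s=\frac{\omega^2\rho^0}{\mu^0},\qquad \kappa_p=\frac{\omega^2\rho^0}{\lambda^0+2\mu^0}
\]
are positive. Equation \eqref{eq:lame} is solved by the divergence free \textit{S}-waves $Ae^{\zeta\cdot x}$, where $\zeta\cdot\zeta=-\kappa_s$ and $A\cdot\zeta=0$. It is also solved by the \textit{P}-waves $\zeta e^{\zeta\cdot x}$, where $\zeta\cdot\zeta=-\kappa_p$. From \eqref{eq:phases} we obtain
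\begin{equation}\label{eq:vertical}
\zeta_3^2+\eta_3^2=-\xi_3^2-2t,
\end{equation}
and consequently
\begin{equation}\label{eq:horizontal}
(\zeta_1^2+\zeta_2^2)(\eta_1^2+\eta_2^2)=(\kappa+\zeta_3^2)(\kappa+\eta_3^2)=(\kappa-t)^2-\kappa\xi_3^2 .
\end{equation}

\bigskip
\noindent\textbf{Step 1.}
Let $\kappa=\kappa_s$, and take the \textit{S}-waves
\[
u=Ae^{\zeta\cdot x},\quad v=Be^{\eta\cdot x},\qquad A=(-\zeta_2,\zeta_1,0),\quad B=(-\eta_2,\eta_1,0).
\]
They are divergence free and have $u_3=v_3=0$, so only $a,b,p$ contribute to \eqref{eq:identity}. Put $D=\zeta_1\eta_2-\zeta_2\eta_1$. Then $A\cdot B=m-t$ and $A\cdot\eta=-B\cdot\zeta=D$. Moreover,
\begin{align*}
\varepsilon(u):\varepsilon(v)&=\tfrac12\big[(A\cdot B)(\zeta\cdot\eta)+(A\cdot\eta)(B\cdot\zeta)\big]e^{\ii\xi\cdot x},\\
\varepsilon(u)e_3\cdot\varepsilon(v)e_3&=\tfrac14\,\zeta_3\eta_3\,(A\cdot B)\,e^{\ii\xi\cdot x}.
\end{align*}
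Thus \eqref{eq:identity}, multiplied by $4$, becomes
\begin{equation}\label{eq:SH}
(m-t)\big(2m\,\hat a(\xi)+t\,\hat b(\xi)-4\omega^2\hat p(\xi)\big)=2D^2\,\hat a(\xi).
\end{equation}
First choose $t=m$, so that the left side vanishes. Then $\zeta_1\eta_1+\zeta_2\eta_2=0$, and Lagrange's identity together with \eqref{eq:horizontal} gives
\[
D^2=(\zeta_1^2+\zeta_2^2)(\eta_1^2+\eta_2^2)=\tfrac14|\xi|^4-\kappa_s\xi_3^2 .
\]
This is nonzero for almost every $\xi$, so $a=0$. Now \eqref{eq:SH} gives $t\,\hat b(\xi)=4\omega^2\hat p(\xi)$ for all $t\ne m$, so $b=p=0$.

\bigskip
\noindent\textbf{Step 2.}
Keep $\kappa=\kappa_s$. By \eqref{eq:horizontal}, both $(\zeta_1,\zeta_2)$ and $(\eta_1,\eta_2)$ are nonzero for all but at most two values of $t$. Outside these values we can choose $A,B\in\mathbb{C}^3$ with $A\cdot\zeta=B\cdot\eta=0$ and $A_3=B_3=1$. For the \textit{S}-waves $u=Ae^{\zeta\cdot x}$ and $v=Be^{\eta\cdot x}$, identity \eqref{eq:identity} now reads
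\[
t\,\hat c(\xi)-\omega^2\hat q(\xi)=0 .
\]
Varying $t$ gives $c=q=0$.

\bigskip
\noindent\textbf{Step 3.}
Let $\kappa=\kappa_p$, and take the \textit{P}-waves $u=\zeta e^{\zeta\cdot x}$ and $v=\eta e^{\eta\cdot x}$. Here $\nabla\cdot u=-\kappa_pe^{\zeta\cdot x}$ and $\partial_3u_3=\zeta_3^2e^{\zeta\cdot x}$, and likewise for $v$. Only $d$ and $h$ remain in \eqref{eq:identity}, which by \eqref{eq:vertical} reads
\[
\kappa_p(2t+\xi_3^2)\,\hat d(\xi)+\kappa_p^2\,\hat h(\xi)=0\qquad\text{for all }t\in\mathbb{C}.
\]
Hence $d=h=0$. All seven parameters vanish, so $\delta\bC=0$ and $\delta\rho=0$. \qed

\begin{remark}
For the acoustic equation, the analogue of \eqref{eq:identity} is $\int_\Omega(a\,\nabla u\cdot\nabla v-\omega^2p\,uv)\,dx=0$. The phases \eqref{eq:phases} then give only the relation $m\hat a=\omega^2\hat p$, whatever the value of $t$. In elasticity the polarization of the \textit{S}-waves produces the right side of \eqref{eq:SH}. This term separates $a$ from $p$ at a single frequency.
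\end{remark}

\end{document}
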